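\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\HS}{\mu_{\rm HS}}
\newcommand{\sym}{\operatorname{sym}}

\begin{document}

\title{Multiphase elastic composites of extremal shear modulus.\\
The range of laminates, and optimal structures beyond it}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the volume fractions for which the Hashin--Shtrikman bounds on the shear modulus of a mixture of three or more isotropic elastic materials are attained, in dimensions $d=2,3$. For three materials the problem is solved completely in the class of hierarchical laminates. They reach the bound if and only if $m_1\ge\rho\,(m_2^{1/D}-m_2)$. Here $m_1$ is the fraction of the comparison material, $m_2$ is that of the intermediate one, $\rho$ is an explicit function of the moduli, and $D=3$ in the plane, $D=6$ in space. General composites do strictly better, for all admissible moduli and every $m_2$. As $m_2\to0$ their threshold is of order $m_2^{1/d}$, and we locate its coefficient within a factor $1.16$ in the plane and $1.29$ in space. The new optimal structures are periodic lattices of slabs with laminated filling. Hence there are optimal isotropic composites of isotropic materials whose shear modulus no sequence of laminates approaches. To reach the bound, laminates may need an arbitrarily large multiple of the amount of the comparison material that suffices for a lattice.
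\end{abstract}

\section{Introduction}

\paragraph{The problem}
Exact results on multimaterial composites are usually obtained in two steps. A bound prescribes the fields in each material, and then one looks for a laminate that connects these fields. Cherkaev and Zhang (2011) carry out this program for three plane conductors. They point out that it is unknown whether every optimal structure can be imitated by a laminate. Two questions are therefore basic. For which volume fractions are the classical multiphase bounds exact? When a bound is exact, does some laminate realize it?

We consider both questions for the shear modulus bounds of Hashin and Shtrikman (1963) and their plane version (Hashin, 1965). For three materials we find the exact range in which laminates realize the bound, and we find the true range up to a moderate constant. The two ranges are governed by different powers of the volume fraction, so the answer to the second question is negative. The results extend to any number of materials, see Section~\ref{s:results}.

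\paragraph{Bounds}
For two well-ordered materials the shear bounds are exact (Norris, 1985; Milton, 1986), and laminates of finite rank attain them (Francfort and Murat, 1986). With more materials the bounds can be attained only if there is enough of the comparison material. Milton (1981) gave a sufficient condition, by mixing optimal two-material composites of equal effective modulus. His argument applies to the shear modulus too and gives, in our notation, $m_1\ge\rho(1-m_2)$.

Much more is known for conductivity and for the bulk modulus. Gibiansky and Sigmund (2000), Albin and Cherkaev (2006) and Albin et al.\ (2007) enlarged the range of attainability. Liu (2010, 2011) restricted it by combining a maximum principle with null Lagrangians. Outside this range, better bounds are due to Nesi (1995) and Cherkaev (2009); see Cherkaev and Gibiansky (2026) for the present state. In those problems the optimal fields are second derivatives of a potential. The shear bound involves fourth derivatives, and we know of no earlier result that attains it outside Milton's range.

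In Section~\ref{s:bounds} we derive two restrictions on the volume fractions. One holds for all composites. It is the counterpart of Liu's condition and rests on the same two ingredients. The other holds for laminates and is stronger. It comes from a determinant of fourth-order moments, which every lamination conserves.

\paragraph{Optimal structures}
In Section~\ref{s:struct} we show that the second restriction is exact. Then we construct optimal composites that violate it. They consist of several families of parallel slabs, all passing through the nodes of one lattice. The overlap of these families is much larger than it can be when they oscillate on separate scales.

The mechanism is the resonance of three plane waves, by which \v{S}ver\'ak (1992) separated quasiconvexity from rank-one convexity. Blocks of pure material joined by laminated strips were introduced by Sigmund (2000) and Gibiansky and Sigmund (2000). Our seven directions in space are those of the cubic and octet foam of Berger et al.\ (2017).

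\begin{remark}
Composites that laminates cannot imitate are known in other settings; see Milton (2021) for the questions. The example of Milton (2002, Section 31.9) has seven anisotropic phases. Bogdan (2026), following an example that he credits to Cao, treats two phases with coupled potentials. The preprint arXiv:2612.32606 treats the conductivity as a function of the contrast. In the present paper the phases and the composite are isotropic, the moduli need no tuning, and the quantity that laminates miss is the Hashin--Shtrikman bound itself.
\end{remark}

\section{The problem}\label{s:problem}

\subsection{Equations and notations}

Let $d\in\{2,3\}$, and let
\[
D=d(d+1)/2
\]
be the dimension of the space of symmetric matrices. A \emph{deviator} is a symmetric matrix of zero trace. We mix $N\ge3$ isotropic materials with stiffness tensors $C_i$, bulk moduli $\kappa_i>0$ and shear moduli $\mu_i>0$. Thus $C_iI=d\kappa_iI$, and $C_i\eta=2\mu_i\eta$ for deviators $\eta$. We assume that either
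\begin{equation}\label{order}
\mu_1<\mu_2<\dots<\mu_N,\qquad \kappa_1<\kappa_i\quad(i\ge2),
\end{equation}
or all these inequalities are reversed. The first case concerns the lower bound and the second the upper bound. The volume fractions are $m_1,\dots,m_N$, and $\av{\cdot}$ denotes the volume average.

\paragraph{Periodic composites}
A periodic composite is a measurable partition of a torus $\Omega=\mathbb R^d/\Lambda$ into sets $\Omega_i$ occupied by the materials. The lattice $\Lambda$ is arbitrary. The effective tensor is defined by $C_*\av{\varepsilon}=\av{\sigma}$, where
\[
\varepsilon=\av{\varepsilon}+\sym\nabla u,\quad u\ \text{periodic},\qquad
\sigma=C_i\varepsilon\ \text{ in }\Omega_i,\qquad \nabla\cdot\sigma=0 .
\]

\paragraph{Laminates}
When two media are layered with a unit normal $n$, their strains and stresses satisfy
\begin{equation}\label{jump}
\varepsilon'-\varepsilon''=\sym(a\otimes n)\ \text{ for some vector }a,\qquad(\sigma'-\sigma'')n=0 .
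\end{equation}
These conditions determine the effective tensor of the layered medium. A \emph{laminate} is obtained by finitely many such operations, with arbitrary normals and proportions. It is described by a binary tree whose leaves are pure materials. For a laminate, $\Omega$ denotes the set of leaves weighted by their volumes, and $\Omega_i$ the set of leaves of material $i$.

\subsection{Bounds}

Let $\eta_1,\dots,\eta_{D-1}$ be an orthonormal basis of deviators, and put
\[
\mu_*=\frac1{2(D-1)}\sum_{a}C_*\eta_a\cdot\eta_a .
\]
For an isotropic composite this is the shear modulus. The Hashin--Shtrikman bound is $\mu_*\ge\HS$ in the case \eqref{order} and $\mu_*\le\HS$ in the reversed case, where
\[
\frac1{\HS+\zeta}=\sum_{i=1}^N\frac{m_i}{\mu_i+\zeta},\qquad
\zeta=\frac{\kappa_1\mu_1}{\kappa_1+2\mu_1}\ \ (d=2),\qquad
\zeta=\frac{\mu_1(9\kappa_1+8\mu_1)}{6(\kappa_1+2\mu_1)}\ \ (d=3).
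\]
The moduli enter our results only through the numbers
\begin{equation}\label{rho}
\rho_i=\frac{(\mu_N-\mu_i)(\mu_1+\zeta)}{(\mu_N-\mu_1)(\mu_i+\zeta)},\qquad
\theta=\sum_{i=1}^Nm_i\rho_i .
\end{equation}
In both cases $1=\rho_1>\rho_2>\dots>\rho_N=0$. The inequality $\theta\le\rho_i$ says that $\mu_i$ lies between $\mu_1$ and $\HS$.

\subsection{G-closure and lamination closure}

The \emph{G-closure} at the fractions $m$ consists of the limits of effective tensors of periodic composites whose fractions tend to $m$. The \emph{lamination closure} is defined in the same way with laminates. We use the standard theorem on reiterated homogenization (see Allaire, 2002): a periodic composite of finitely many media, each in the G-closure at its own fractions, is in the G-closure at the averaged fractions. In particular, laminates and periodic composites of finitely many laminates belong to the G-closure. We call all of these \emph{structures}.

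The bound is \emph{attainable} if $\mu_*=\HS$ for some tensor of the G-closure. It is \emph{attainable by laminates} if the same holds in the lamination closure. These definitions allow limits and do not require isotropy. The structures that we construct will be exactly isotropic.

\section{Methods for bounds and optimal structures}\label{s:methods}

\subsection{The comparison medium}

Put $L=\kappa_1+2(d-1)\mu_1/d$, so that $L>\mu_1$. For a unit vector $n$ and a symmetric matrix $\tau$, let $\Gamma(n)\tau$ be the unique matrix of the form $\sym(a\otimes n)$ such that
\begin{equation}\label{Gdef}
\bigl(C_1\Gamma(n)\tau-\tau\bigr)n=0 .
\end{equation}
The operator $C_1^{1/2}\Gamma(n)C_1^{1/2}$ is an orthogonal projection, hence $0\le\Gamma(n)\le C_1^{-1}$. Explicitly,
\begin{equation}\label{G}
\Gamma(n)\tau\cdot\tau'=\frac{\tau n\cdot\tau'n}{\mu_1}
-\Bigl(\frac1{\mu_1}-\frac1L\Bigr)(\tau n\cdot n)(\tau'n\cdot n).
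\end{equation}
For every $n$ this gives
\begin{equation}\label{trace}
\sum_a\Gamma(n)\eta_a\cdot\eta_a=(d-1)\Bigl(\frac1{2\mu_1}+\frac1{dL}\Bigr)=(D-1)\gamma,
\qquad \gamma=\frac1{2(\mu_1+\zeta)} .
\end{equation}
By isotropy, the mean of $\Gamma(n)$ over the sphere multiplies deviators by $\gamma$.

Define $s_i$ by $1-\gamma s_i=(\mu_1+\zeta)/(\mu_i+\zeta)$, and put $\bar s=\sum m_is_i$. Then $s_1=0$, $s_N\ne0$, $1-\gamma\bar s>0$, and
\begin{equation}\label{s}
\begin{aligned}
s_i&=s_N(1-\rho_i)=2(\mu_i-\mu_1)(1-\gamma s_i),\\
\bar s&=s_N(1-\theta)=2(\HS-\mu_1)(1-\gamma\bar s).
\end{aligned}
\end{equation}

\subsection{States and their moment matrices}

Fourth-order moments on the sphere are the usual parameters of two-material elastic laminates (Avellaneda, 1987; Francfort et al., 1995). We use them to describe local fields.

Let $\mathcal Q$ be the space of quartic forms restricted to the unit sphere. It contains the constants, the quadratic forms and the entries of $\Gamma$. A \emph{state} is a linear functional $W$ on $\mathcal Q$, and $|W|$ is any fixed norm. Two kinds of states are distinguished: the mean $U$ over the sphere, and the evaluations $\delta_n$.

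Let $p_1,\dots,p_D$ be a basis of quadratic forms with $U(p_ap_b)=\delta_{ab}$, and write $p=(p_1,\dots,p_D)$. By rotation invariance $|p(n)|^2=D$. To a state we attach a $d\times d$ matrix and a $D\times D$ matrix,
\[
H(W)=d\,W(n\otimes n),\qquad M(W)=W(p\otimes p).
\]
Both equal the identity at $W=U$, and both have rank one at $W=\delta_n$. Also $\operatorname{tr}M(W)=D\,W(1)$. The rank-one property gives the main fact:
\begin{equation}\label{affine}
t\mapsto\det M(W+t\delta_n)\quad\text{is affine.}
\end{equation}

\begin{lemma}\label{l:hilbert}
If $M(W)\ge0$, then $W$ is a finite sum $\sum w_k\delta_{n_k}$ with $w_k>0$.
\end{lemma}

\begin{proof}
The hypothesis says that $W$ is nonnegative on squares of quadratic forms. Every nonnegative quartic form in two or three variables is a sum of such squares (Hilbert, 1888). By separation, $W$ belongs to the closed convex cone generated by the $\delta_n$. The cone of finite nonnegative combinations is already closed, because the $\delta_n$ form a compact subset of the hyperplane $W(1)=1$.
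\end{proof}

\paragraph{Summary}
The argument has four steps.
\begin{enumerate}
\item Every composite has a field of states with mean $\theta U$. Near the bound, this field is close to $\rho_iU$ in each material $i\ge2$.
\item Near the bound, $H$ is almost nonnegative everywhere. In a laminate, so is $M$.
\item The mean of $\det H$ is $\theta^d$. In a laminate, the mean of $\det M$ is $\theta^D$. This restricts the volume fractions.
\item Conversely, laminates can convert all of $\det M$ into volume of an intermediate material, and a lattice of slabs increases the mean of $\det M$.
\end{enumerate}

\section{Results}\label{s:results}

All fractions $m_i$ are assumed positive. Put
\begin{equation}\label{phi}
\varphi(t)=\max\bigl\{c_d\,t^d,\ \ t^D+b_d\,t^{D-3}\min(t,1-t)^3\bigr\},\qquad 0<t\le1,
\end{equation}
where
\[
c_2=\frac34,\qquad c_3=\frac{19}{40},\qquad b_2=\frac12,\qquad b_3=\frac3{10}.
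\]
Notice that $\varphi(t)>t^D$ for all $0<t<1$.

\paragraph{Three materials}
\begin{theorem}\label{t:three}
Let $N=3$ and $\rho=\rho_2$. The following holds for the lower and for the upper shear bound.
\begin{enumerate}
\item[(i)] The bound is attainable by laminates if and only if
\begin{equation}\label{lam}
m_1\ge\rho\,\bigl(m_2^{1/D}-m_2\bigr).
\end{equation}
In that case an isotropic laminate of finite rank attains it.
\item[(ii)] The bound is not attainable if $m_1<\rho\,(m_2^{1/d}-m_2)$.
\item[(iii)] An isotropic structure attains the bound if $m_1\ge\rho\,\bigl((m_2/c_d)^{1/d}-m_2\bigr)$.
\item[(iv)] For every $m_2\in(0,1)$ there is a nonempty open interval of values of $m_1$ for which an isotropic structure attains the bound, while the bound is not attainable by laminates. At these fractions the G-closure is strictly larger than the lamination closure.
\end{enumerate}
\end{theorem}

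As $m_2\to0$, the ratio of the thresholds in (i) and (iii) grows like $m_2^{-1/6}$ in both dimensions. Table~\ref{t1} gives some values.

\begin{table}[ht]
\caption{Thresholds for $m_1/\rho$}\label{t1}
\begin{center}
\begin{tabular}{|c|l|c|c|c|c|}
\hline
$d$ & $m_2$ & Necessary, (ii) & Lattices, (iii) & Laminates, exact, (i) & Milton's condition\\
\hline
2 & 0.1 & 0.216 & 0.265 & 0.364 & 0.900\\
2 & 0.01 & 0.090 & 0.105 & 0.205 & 0.990\\
2 & 0.001 & 0.031 & 0.036 & 0.099 & 0.999\\
\hline
3 & 0.1 & 0.364 & 0.495 & 0.581 & 0.900\\
3 & 0.01 & 0.205 & 0.266 & 0.454 & 0.990\\
3 & 0.001 & 0.099 & 0.127 & 0.315 & 0.999\\
\hline
\end{tabular}
\end{center}
\end{table}

\paragraph{Example}
Let $d=3$, $(\mu_1,\mu_2,\mu_3)=(1,2,5)$, $\kappa_1=4/3$ and $\kappa_2,\kappa_3>4/3$. Take $(m_1,m_2,m_3)=(9,2,29)/40$. Then $\zeta=1$, $\rho=1/2$ and $\HS=3$. Since $m_2+m_1/\rho=1/2$ and $2^{-6}<m_2<c_3\,2^{-3}$, condition (iii) holds and \eqref{lam} fails. So the least shear modulus of an isotropic mixture is exactly $3$, and the infimum over all laminates is greater than $3$.

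\paragraph{Any number of materials}
\begin{theorem}\label{t:N}
Let $N\ge3$. All sums below run over $1<i<N$.
\begin{enumerate}
\item[(a)] If the bound is attainable by laminates, then $\sum m_i\rho_i^D\le\theta^D$.
\item[(b)] If the bound is attainable, then $\sum m_i\rho_i^d\le\theta^d$.
\end{enumerate}
Suppose in addition that $\theta\le\rho_{N-1}$.
\begin{enumerate}
\item[(c)] If $\sum m_i\rho_i^D\le\theta^D$, an isotropic laminate of finite rank attains the bound.
\item[(d)] If $\sum m_i/\varphi(\theta/\rho_i)\le1$, an isotropic structure attains the bound. In particular this is so if $\sum m_i\rho_i^d\le c_d\,\theta^d$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are proved in Section~\ref{s:bounds}. Parts (c), (d) and Theorem~\ref{t:three} are proved in Section~\ref{s:struct}.

\section{Derivation of the bounds on volume fractions}\label{s:bounds}

\subsection{Fields in a nearly optimal composite}

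Periodic composites and laminates can be treated together; the same device appears in Bogdan (2026). In each case the functions of zero mean on $\Omega$ have an orthonormal basis $\psi_j$, with a unit vector $n_j$ attached to each element.
\begin{itemize}
\item For a periodic composite, the $\psi_j$ are normalized sines and cosines, and $n_j$ is the direction of the wave vector.
\item For a laminate, $j$ runs over the laminations and $n_j$ is the normal. The function $\psi_j$ is constant on each of the two media being layered and is zero elsewhere. The coefficient $\av{f\psi_j}$ is proportional to the difference of the averages of $f$ over these two media.
\end{itemize}
Write $f_j=\av{f\psi_j}$. In both cases the equations of elasticity say that $\varepsilon_j=\sym(a_j\otimes n_j)$ and $\sigma_jn_j=0$. Let $C$ be the local stiffness and $\tau=(C-C_1)\varepsilon$ the polarization. By \eqref{Gdef},
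\begin{equation}\label{LS}
\varepsilon=\av{\varepsilon}-\boldsymbol\Gamma\tau,\qquad
\boldsymbol\Gamma\tau=\sum_j\Gamma(n_j)\tau_j\,\psi_j,\qquad
\av{\tau}=(C_*-C_1)\av{\varepsilon}.
\end{equation}

Let $h=\rho_i$ in $\Omega_i$, and let $\chi$ be the indicator of $\Omega\setminus\Omega_1$. The \emph{field of states} of the composite is
\begin{equation}\label{W}
W=\theta U+\sum_jh_j\psi_j\,\delta_{n_j}.
\end{equation}
It satisfies $\av{W}=\theta U$ and $W(1)=h$.

\begin{lemma}\label{l:near}
For every periodic composite and every laminate,
\[
\av{\chi\,|W-hU|^2}\le K\,|\mu_*-\HS| ,
\]
where $K$ depends only on the moduli.
\end{lemma}

\begin{proof}
On fields supported outside $\Omega_1$ consider the self-adjoint operator
\[
\mathcal A=(C-C_1)^{-1}+\chi\boldsymbol\Gamma .
\]
In the case \eqref{order} it is positive definite. In the reversed case it is negative definite, because $\boldsymbol\Gamma\le C_1^{-1}<(C_1-C_i)^{-1}$. In both cases it is invertible, and its norm is bounded in terms of the moduli. By \eqref{LS}, the polarization for the mean strain $\bar\varepsilon$ solves $\mathcal A\tau=\chi\bar\varepsilon$.

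For a deviator $\eta$ take
\[
\bar\varepsilon=(1-\gamma\bar s)\eta,\qquad \tau^0=s_N(1-h)\eta .
\]
The field $\tau^0$ vanishes in $\Omega_1$. Outside $\Omega_1$, formulas \eqref{s} and \eqref{W} give
\[
(C-C_1)^{-1}\tau^0=\bigl(1-\gamma s_N(1-h)\bigr)\eta,\qquad
\boldsymbol\Gamma\tau^0=-s_N(W-\theta U)(\Gamma)\eta .
\]
Since $U(\Gamma)\eta=\gamma\eta$, the residual is
\[
R=\chi\bar\varepsilon-\mathcal A\tau^0=s_N\,\chi\,(W-hU)(\Gamma)\eta .
\]
Substituting $\tau=\tau^0+\mathcal A^{-1}R$ we obtain
\[
(C_*-C_1)\bar\varepsilon\cdot\bar\varepsilon=\av{\tau\cdot\mathcal A\tau}
=\av{\tau^0}\cdot\bar\varepsilon+\av{\tau^0\cdot R}+\av{R\cdot\mathcal A^{-1}R}.
\]
Sum this over $\eta=\eta_1,\dots,\eta_{D-1}$. The middle terms add up to zero, by \eqref{trace} and because $(W-hU)(1)=0$. With \eqref{s} we get
\[
2(D-1)(1-\gamma\bar s)^2(\mu_*-\HS)=\sum_a\av{R_a\cdot\mathcal A^{-1}R_a}.
\]
This identity contains the Hashin--Shtrikman bound. As $\mathcal A$ is definite, it also bounds $\sum_a\av{|R_a|^2}$ by a constant times $|\mu_*-\HS|$.

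It remains to see that $\mathcal Q$ is spanned by $1$ and the functions $\Gamma(n)\eta\cdot\tau'$, with $\eta$ a deviator and $\tau'$ symmetric. By \eqref{G}, $\Gamma(n)\eta\cdot I=(\eta n\cdot n)/L$, so the span contains all quadratic forms. Taking $\tau'=\eta$ and using $L\ne\mu_1$, we find that it contains $(\eta n\cdot n)^2$. Hence it contains the squares of all quadratic forms, and these span $\mathcal Q$.
\end{proof}

\subsection{A maximum principle}

Lemma~\ref{l:near} gives no information in $\Omega_1$. The next inequality supplies it, with no regularity assumption on the phases. We write $y_+=\max(y,0)$.

\begin{lemma}\label{l:max}
For a laminate, let $q\in\mathcal Q$ satisfy $0\le q\le1$. For a periodic composite, let $q(n)=(e\cdot n)^2$ with $|e|=1$. Put $y=-W(q)$ and $g=1-h$. Then
\begin{equation}\label{max}
\av{y_+^2}\le\av{y_+\,g}\le\av{\chi\,|(W-hU)(q)|}.
\end{equation}
\end{lemma}

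\begin{proof}
The second inequality holds because $0\le g\le\chi$ and $hU(q)\ge0$. We prove the first one. Notice that $\av y=-\theta U(q)\le0$.

\emph{Laminates.} Attach to each node of the tree the average of $(y,g)$ over it. At lamination $j$, the values for the two layered media differ by a multiple of $(\alpha,1)$, where $\alpha=q(n_j)\in[0,1]$. In the half-plane $g\ge0$ the function $F=y_+(g-y)$ is convex along such a direction. Indeed, it vanishes for $y\le0$, its slope jumps by $\alpha g\ge0$ at $y=0$, and its second derivative is $2\alpha(1-\alpha)\ge0$ for $y>0$. Jensen's inequality at every node gives $\av{F(y,g)}\ge F(\av y,\av g)=0$.

\emph{Periodic composites.} Let the subscript $e$ denote the derivative along $e$. By \eqref{W},
\begin{equation}\label{pde}
\Delta y=g_{ee}.
\end{equation}
After convolution with a positive mollifier we may assume that $y$ and $g$ are smooth. Let both evolve by the one-dimensional heat equation $f_t=f_{ee}$. This preserves \eqref{pde} and the bounds $0\le g\le1$.

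Let $\omega$ be smooth and convex, with $\omega=0$ on $(-\infty,0]$ and $0\le\omega'\le1$. Put $\Phi(y)=\int_0^y\omega$. Integration by parts and \eqref{pde} give
\[
\av{\omega'(y)y_eg_e}=-\av{\omega(y)\Delta y}=\av{\omega'(y)|\nabla y|^2}.
\]
Therefore
\[
\begin{aligned}
\frac{d}{dt}\av{\omega(y)g-2\Phi(y)}
&=-\av{\omega''(y)\,g\,y_e^2}-2\av{\omega'(y)y_eg_e}+2\av{\omega'(y)y_e^2}\\
&=-\av{\omega''(y)\,g\,y_e^2}-2\av{\omega'(y)\bigl(|\nabla y|^2-y_e^2\bigr)}\le0 .
\end{aligned}
\]
By \eqref{pde}, no nonconstant Fourier mode of $y$ has its wave vector orthogonal to $e$. So $y$ tends in $L^2$ to the constant $\av y\le0$ as $t\to\infty$, and $\av{\omega(y)g-2\Phi(y)}$ tends to zero. This quantity is therefore nonnegative at $t=0$. Finally let $\omega(y)\to y_+$.
\end{proof}

\subsection{The two determinants. Proof of Theorem~\ref{t:N}(a), (b)}

Put
\[
X=M(W),\ \ r=D\quad\text{for laminates};\qquad
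X=H(W),\ \ r=d\quad\text{for periodic composites}.
\]
In both cases
\begin{equation}\label{det}
\av{\det X}=\theta^r .
\end{equation}
For a laminate this follows from \eqref{affine}, applied at every node. For a periodic composite $X=\theta I+d\,\nabla^2v$, where $v$ is periodic and $\Delta v=h-\theta$. Then \eqref{det} holds because the Jacobian is a null Lagrangian.

For every $1<P<\infty$ the norm of $X$ in $L^P$ is bounded independently of the composite, since $0\le h\le1$. In the periodic case this is the $L^P$ bound for the multipliers $\xi_a\xi_b/|\xi|^2$, which passes from $\mathbb R^d$ to every torus with the same constant (Stein and Weiss, 1971, Chapter VII). For a laminate, order the nodes so that parents precede their children. Then the $h_j\psi_j$ are martingale differences, and multiplying them by uniformly bounded numbers is a bounded operation in $L^P$, whatever the number of terms (Burkholder, 1966).

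Now take a sequence of laminates, or of periodic composites, whose fractions tend to $m$ and for which $\mu_*-\HS\to0$. By Lemma~\ref{l:near}, $\chi(X-hI)\to0$ in $L^2$. Together with the $L^P$ bounds this gives
\begin{equation}\label{out}
\av{\chi\det X}\to\sum_{1<i<N}m_i\rho_i^r .
\end{equation}

Let $z\in\mathbb R^r$ be a unit vector. Then $Xz\cdot z=r\,W(q)$, where $q=(z\cdot p)^2/D$ for laminates and $q=(z\cdot n)^2$ for periodic composites. These $q$ are admissible in Lemma~\ref{l:max}, so $(-Xz\cdot z)_+\to0$ in $L^2$. Let $\nu=(-\lambda_{\min}(X))_+$, and let $|X|$ be the operator norm. If $Z$ is a finite $\epsilon$-net of the unit sphere, then
\[
\nu\le\sum_{z\in Z}(-Xz\cdot z)_++2\epsilon|X| .
\]
Since $\epsilon$ is arbitrary, $\nu\to0$ in $L^2$. Pointwise, $\det X\ge-\nu|X|^{r-1}$. Hence
\[
\liminf\av{(1-\chi)\det X}\ge0 .
\]
With \eqref{det} and \eqref{out} this gives $\sum_{1<i<N} m_i\rho_i^r\le\theta^r$. \qed

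\section{Optimal structures}\label{s:struct}

\subsection{Optimal fields}

To a state $W$ and a deviator $\eta$ we associate the strain and the stress
\begin{equation}\label{fields}
\varepsilon(W)=(1-\gamma s_N)\eta+s_NW(\Gamma)\eta,\qquad
\sigma(W)=C_1\varepsilon(W)+s_N\bigl(1-W(1)\bigr)\eta .
\end{equation}
Both are affine in $W$. We say that a structure with effective tensor $C_*$ and fractions $m_i'$ \emph{carries} $W$ if
\[
C_*\varepsilon(W)=\sigma(W)\ \text{ for all deviators }\eta,\qquad \sum m_i'\rho_i=W(1).
\]
The constructions use three rules.
\begin{enumerate}
\item[(R1)] \emph{Material $1$ carries every state with $W(1)=1$, and material $i$ carries $\rho_iU$.}

The first claim is clear from \eqref{fields}. For $W=\rho_iU$ we have $\varepsilon=(1-\gamma s_i)\eta$ and $\sigma-C_1\varepsilon=s_i\eta$, so the second follows from \eqref{s}.

\item[(R2)] \emph{Let two structures carry $W'$ and $W''$, with $W'-W''=t\delta_n$. Layered with the normal $n$ in the proportions $\lambda$ and $1-\lambda$, they carry $\lambda W'+(1-\lambda)W''$.}

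Indeed, the differences of the strains and of the stresses are
\begin{equation}\label{incr}
ts_N\,\Gamma(n)\eta\qquad\text{and}\qquad ts_N\bigl(C_1\Gamma(n)\eta-\eta\bigr).
\end{equation}
They satisfy \eqref{jump} by \eqref{Gdef}.

\item[(R3)] \emph{A structure that carries $\theta U$ is isotropic and has $\mu_*=\HS$.}

By \eqref{s}, $C_*\eta=2\HS\,\eta$ for all deviators. As $C_*$ is symmetric, $C_*I$ is then a multiple of $I$.
\end{enumerate}

\subsection{Laminates}

The first lemma restates the classical sequential lamination.

\begin{lemma}\label{l:two}
Let $i\ge2$, $M(W)\ge\rho_iI$ and $W(1)\le1$. Then a laminate of materials $1$ and $i$ carries $W$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:hilbert}, $W=\rho_iU+\sum w_k\delta_{n_k}$ with $w_k>0$. Let $W_k$ be the partial sums, starting from $W_0=\rho_iU$. Suppose a laminate carries $W_{k-1}$, and put $t=1-W_{k-1}(1)\ge w_k$. Material $1$ carries $W_{k-1}+t\delta_{n_k}$. Layer it with the laminate, in the proportion $w_k/t$ and with the normal $n_k$. By (R2) the result carries $W_k$.
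\end{proof}

The next lemma converts the determinant into volume.

\begin{lemma}\label{l:three}
Let $1<i<N$ and $0\le M(W)\le\rho_iI$. Then $W$ is carried by a laminate of materials $1$, $i$ and $N$ in which material $i$ has the fraction $\det M(W)/\rho_i^D$.
\end{lemma}

\begin{proof}
We have $W(1)\le\rho_i<1$. If $\det M(W)=0$, apply Lemma~\ref{l:two} to materials $1$ and $N$.

Let $M(W)$ be positive definite. By Lemma~\ref{l:hilbert}, $\rho_iU=W+\sum_{k=1}^lt_k\delta_{n_k}$ with $t_k>0$. Let $W_0=W,W_1,\dots,W_l=\rho_iU$ be the partial sums. All matrices $M(W_k)$ are positive definite. Choose $u_k>0$ so that the state
\[
V_k=W_{k-1}-u_k\delta_{n_k}
\]
has a nonnegative singular matrix $M(V_k)$. By the case already treated, a laminate of materials $1$ and $N$ carries $V_k$. With $\lambda_k=u_k/(u_k+t_k)$ we have
\[
W_{k-1}=\lambda_kW_k+(1-\lambda_k)V_k,\qquad \det M(W_{k-1})=\lambda_k\det M(W_k),
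\]
the second equality by \eqref{affine}.

Start from the pure material $i$, which carries $W_l$. For $k=l,\dots,1$, layer the current laminate, taken in the proportion $\lambda_k$, with the one that carries $V_k$, using the normal $n_k$. The result carries $W$. It contains the fraction $\prod\lambda_k=\det M(W)/\rho_i^D$ of material $i$.
\end{proof}

\subsection{Lattices of slabs}

\begin{lemma}\label{l:lattice}
Let $1<i<N$ and $0<t\le1$. The state $t\rho_iU$ is carried by a structure of materials $1$, $i$ and $N$ in which the fraction of material $i$ is at least $\varphi(t)$.
\end{lemma}

\begin{proof}
\emph{Directions.} We choose wave vectors $\xi_k$ and weights $a_k$ such that
\begin{equation}\label{design}
U=\sum_ka_k\delta_{n_k},\qquad n_k=\xi_k/|\xi_k| .
\end{equation}
In the plane take unit vectors $\xi_1,\xi_2$ at the angle $120^\circ$, their sum $\xi_3$, and $a_k=1/3$. Three such directions integrate the harmonics of orders $0$, $2$ and $4$ exactly. In space take
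\[
2e_1,\ 2e_2,\ 2e_3\quad\text{with }a_k=\tfrac2{15},\qquad
(1,\pm1,\pm1)\quad\text{with }a_k=\tfrac3{20}.
\]
Both sides of \eqref{design} then give $1/5$ on the fourth power of a coordinate, $1/15$ on a product of two different squares, and zero on the other quartic monomials. The period lattice is
\[
\Lambda=\{x:\ \xi_k\cdot x\in\mathbb Z\ \text{ for all }k\}.
\]
In space it consists of the points $z/2$, where $z\in\mathbb Z^3$ has an even sum of coordinates. Its cell has the volume $1/4$.

\emph{The structure.} Let $f_k$ be $1$-periodic step functions with values in $[0,1]$ and mean $t$. Put
\[
W(x)=\rho_i\sum_ka_k\,f_k(\xi_k\cdot x)\,\delta_{n_k}.
\]
This field has the mean $t\rho_iU$, and it is constant on each of finitely many polytopes of the cell. By \eqref{design}, $0\le M(W(x))\le\rho_iI$. Fill each polytope with the laminate given by Lemma~\ref{l:three}.

Up to constants, $\varepsilon(W(x))$ and $\sigma(W(x))$ are sums of plane waves with the normals $n_k$ and with amplitudes of the form \eqref{incr}. So the first field is a compatible strain and the second is divergence free. They satisfy the constitutive law in every polytope. Hence they solve the cell problem, and the structure carries $t\rho_iU$.

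Put $v_k=\sqrt{a_k}\,p(n_k)$, so that $\sum v_k\otimes v_k=I$. By Lemma~\ref{l:three} the fraction of material $i$ is
\[
m=\av{\det\sum_kf_k\,v_k\otimes v_k},\qquad f_k=f_k(\xi_k\cdot x).
\]
The Cauchy--Binet formula gives
\begin{equation}\label{CB}
m=\av{f_1f_2f_3}\quad(d=2),\qquad
m=\sum_{k=1}^7\beta_k\av{\prod_{l\ne k}f_l}\quad(d=3).
\end{equation}
Here $\beta_k=\det(I-v_k\otimes v_k)=1-6a_k$. It equals $1/5$ for each of the three axes and $1/10$ for each of the four diagonals.

\emph{First choice: slabs through the nodes.} Let each $f_k$ be the periodic indicator of $(-t/2,t/2)$. In the plane, the pair $(y_1,y_2)=(\xi_1\cdot x,\xi_2\cdot x)$ is uniformly distributed modulo $1$. All three factors equal one on the hexagon $|y_1|,|y_2|,|y_1+y_2|<t/2$, whose area is $3t^2/4$. Thus $m\ge c_2t^2$.

In space, the $k$-th product in \eqref{CB} equals one on $tP_k$, where
\[
P_k=\{x:\ |\xi_l\cdot x|<1/2\ \text{ for all }l\ne k\}.
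\]
The six vectors $\xi_l$ span $\mathbb R^3$, so distinct points of $P_k$ are distinct modulo $\Lambda$.

If $\xi_k$ is an axis, $P_k$ is the octahedron $|x_1|+|x_2|+|x_3|<1/2$, of volume $1/6$, with four disjoint pyramids of volume $1/96$ removed. Its volume is $1/8$. If $\xi_k$ is a diagonal, $P_k$ is the cube $\max|x_a|<1/4$, of volume $1/8$, with six disjoint corners of volume $1/384$ removed. Its volume is $7/64$. Dividing by the volume of the cell, we obtain
\[
m\ge4t^3\Bigl(\frac35\cdot\frac18+\frac25\cdot\frac7{64}\Bigr)=\frac{19}{40}\,t^3 .
\]

\emph{Second choice: three resonant waves.} Select three wave vectors, one of which is the sum of the other two. In space take $(1,1,1)+(1,-1,-1)=2e_1$. Let $f$ be the $1$-periodic function equal to $1$ on $(-1/4,1/4)$ and to $-1$ on the rest of the period. Put $f_k=t+\epsilon f$ for the selected vectors, where $\epsilon=\min(t,1-t)$, and $f_k=t$ for the others.

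The three waves $f(\xi_k\cdot x)$ have zero mean and are pairwise independent. If $T$ is the mean of their product, the fraction of the cell where all three equal one is $(1+T)/8$. By the hexagon computation this fraction is at least $3/16$. Hence $T\ge1/2$.

In the plane we get $m\ge t^3+\epsilon^3/2$. In space, a product in \eqref{CB} has the mean $t^6$ if it omits a selected vector, and at least $t^6+t^3\epsilon^3/2$ otherwise. The weights $\beta_k$ of the latter products add up to $3/5$, so $m\ge t^6+\frac3{10}t^3\epsilon^3$.

The better of the two choices gives \eqref{phi}.
\end{proof}

\subsection{Attainability of the bound}

\paragraph{Proof of Theorem~\ref{t:N}(c), (d)}
For each $1<i<N$ we have $\theta/\rho_i\le1$. Take a structure of materials $1$, $i$ and $N$ that carries $\theta U$, and let $q_i$ be its fraction of material $i$. For (c) use Lemma~\ref{l:three}, which gives $q_i=(\theta/\rho_i)^D$. For (d) use Lemma~\ref{l:lattice}, which gives $q_i\ge\varphi(\theta/\rho_i)$. In both cases $\sum m_i/q_i\le1$ by hypothesis.

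Layer these structures in the proportions $m_i/q_i$. Fill the remaining volume with layers of the laminate of materials $1$ and $N$ that carries $\theta U$ (Lemma~\ref{l:two}). By (R2) with $t=0$, the result carries $\theta U$. Its intermediate fractions are the prescribed ones. So are the fractions of materials $1$ and $N$, because they are determined by the total volume and by $\theta$. Rule (R3) completes the proof. \qed

\paragraph{Proof of Theorem~\ref{t:three}}
Put $t=\theta/\rho=m_2+m_1/\rho$. Condition \eqref{lam} reads $m_2\le t^D$. The conditions in (ii) and (iii) read $m_2>t^d$ and $m_2\le c_dt^d$. For $t\le1$, parts (i)--(iii) are contained in Theorem~\ref{t:N}.

The case $t>1$ is Milton's. There \eqref{lam} holds and (ii) is vacuous. By Lemma~\ref{l:two}, the state $\theta U$ is carried by a laminate of materials $1$ and $2$, and also by a laminate of materials $1$ and $3$. The first contains the fraction $(1-\theta)/(1-\rho)\ge m_2$ of material $2$. Layering the two as above gives an optimal isotropic laminate with the prescribed fractions.

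For (iv), let $t_0=m_2^{1/D}\in(m_2,1)$. Then $\varphi(t_0)>m_2$. By continuity,
\[
t^D<m_2<\varphi(t)
\]
for all $t$ slightly less than $t_0$. The corresponding values $m_1=\rho(t-m_2)$ lie in $(0,1-m_2)$. Parts (a) and (d) of Theorem~\ref{t:N} apply to them. \qed

\paragraph{The remaining gap}
The exact threshold for general composites is not determined here. For three materials, attainability is left undecided when $t<1$ and $\varphi(t)<m_2\le t^d$. This window lies within
\[
m_2^{1/d}\le t<c_d^{-1/d}\,m_2^{1/d},\qquad c_2^{-1/2}\approx1.155,\quad c_3^{-1/3}\approx1.282 .
\]
By Theorem~\ref{t:three}(i), no laminate can reach the bound in this window. For $N\ge4$ the restrictions (a) and (b) always hold, but we have proved the converse statements only for $\theta\le\rho_{N-1}$.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item Albin, N., Cherkaev, A. (2006). Optimality conditions on fields in microstructures and controllable differential schemes. \emph{Contemp. Math.} 408.
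\item Albin, N., Cherkaev, A., Nesi, V. (2007). Multiphase laminates of extremal effective conductivity in two dimensions. \emph{J. Mech. Phys. Solids} 55, 1513--1553.
\item Allaire, G. (2002). \emph{Shape Optimization by the Homogenization Method}. Springer.
\item Avellaneda, M. (1987). Optimal bounds and microgeometries for elastic two-phase composites. \emph{SIAM J. Appl. Math.} 47, 1216--1228.
\item Berger, J. B., Wadley, H. N. G., McMeeking, R. M. (2017). Mechanical metamaterials at the theoretical limit of isotropic elastic stiffness. \emph{Nature} 543, 533--537.
\item Bogdan, P. (2026). On fourteen problems in the theory of composites. arXiv:2611.29402.
\item Burkholder, D. L. (1966). Martingale transforms. \emph{Ann. Math. Statist.} 37, 1494--1504.
\item Cherkaev, A. (2009). Bounds for effective properties of multimaterial two-dimensional conducting composites. \emph{Mech. Mater.} 41, 411--433.
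\item Cherkaev, A., Gibiansky, L. (2026). Optimal isotropic three-material conducting composites with an ideal conductor, in the plane and in space. arXiv:2611.29235.
\item Cherkaev, A., Zhang, Y. (2011). Optimal anisotropic three-phase conducting composites: Plane problem. \emph{Int. J. Solids Struct.} 48; arXiv:1009.3060.
\item Francfort, G. A., Murat, F. (1986). Homogenization and optimal bounds in linear elasticity. \emph{Arch. Rational Mech. Anal.} 94, 307--334.
\item Francfort, G. A., Murat, F., Tartar, L. (1995). Fourth-order moments of nonnegative measures on $S^2$ and applications. \emph{Arch. Rational Mech. Anal.} 131, 305--333.
\item Gibiansky, L. V., Sigmund, O. (2000). Multiphase composites with extremal bulk modulus. \emph{J. Mech. Phys. Solids} 48, 461--498.
\item Hashin, Z. (1965). On elastic behaviour of fibre reinforced materials of arbitrary transverse phase geometry. \emph{J. Mech. Phys. Solids} 13, 119--134.
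\item Hashin, Z., Shtrikman, S. (1963). A variational approach to the theory of the elastic behaviour of multiphase materials. \emph{J. Mech. Phys. Solids} 11, 127--140.
\item Hilbert, D. (1888). \"Uber die Darstellung definiter Formen als Summe von Formenquadraten. \emph{Math. Ann.} 32, 342--350.
\item Liu, L. P. (2010). Hashin--Shtrikman bounds and their attainability for multi-phase composites. \emph{Proc. R. Soc. A} 466, 3693--3713.
\item Liu, L. P. (2011). New optimal microstructures and restrictions on the attainable Hashin--Shtrikman bounds for multiphase composite materials. \emph{Phil. Mag. Lett.} 91, 473--482.
\item Milton, G. W. (1981). Concerning bounds on the transport and mechanical properties of multicomponent composite materials. \emph{Appl. Phys. A} 26, 125--130.
\item Milton, G. W. (1986). Modelling the properties of composites by laminates. In \emph{Homogenization and Effective Moduli of Materials and Media}, Springer, 150--174.
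\item Milton, G. W. (2002). \emph{The Theory of Composites}. Cambridge University Press.
\item Milton, G. W. (2021). Some open problems in the theory of composites. \emph{Phil. Trans. R. Soc. A} 379; arXiv:2008.03394.
\item Nesi, V. (1995). Bounds on the effective conductivity of two-dimensional composites made of $n\ge3$ isotropic phases in prescribed volume fraction: the weighted translation method. \emph{Proc. Roy. Soc. Edinburgh A} 125, 1219--1239.
\item Norris, A. N. (1985). A differential scheme for the effective moduli of composites. \emph{Mech. Mater.} 4, 1--16.
\item Sigmund, O. (2000). A new class of extremal composites. \emph{J. Mech. Phys. Solids} 48, 397--428.
\item Stein, E. M., Weiss, G. (1971). \emph{Introduction to Fourier Analysis on Euclidean Spaces}. Princeton University Press.
\item \v{S}ver\'ak, V. (1992). Rank-one convexity does not imply quasiconvexity. \emph{Proc. Roy. Soc. Edinburgh A} 120, 185--189.
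\item \emph{A periodic composite whose conductivity function no laminate approaches} (2026). arXiv:2612.32606.
\end{list}}

\end{document}
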